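\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{-1em}{\normalfont\bfseries}}
\makeatother

\newcommand{\bR}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Umin}{U_{\min}}
\newcommand{\Umax}{U_{\max}}
\newcommand\bList{\begin{list}{}{\leftmargin2em\labelwidth1.5em\labelsep.5em
\topsep.3ex\itemsep-.3ex}}
\newcommand\eList{\end{list}}

\title{\bf On monodromy as an obstruction to Hamiltonization:\\
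a prolate solid of revolution\\
that rolls without sliding on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\begin{abstract}
\noindent
We consider a prolate solid of revolution, for instance a homogeneous
ellipsoid, that rolls without sliding on a fixed sphere and is attracted by
its center. Reduction by the spatial rotations gives a reversible, volume
preserving, integrable system in five dimensions. Cushman and Duistermaat
proposed in 2001 that monodromy can prevent a system of this kind from being
Hamiltonian. Their example, the ellipsoid on a plane, was later found by
Bolsinov, Kilin and Kazakov to have the monodromy of a Hamiltonian system. We
prove that the obstruction does occur on spheres. For every prolate solid
there is an infinite sequence of radii at which the system has doubly pinched
tori with trivial monodromy. Near these tori no change of time makes the system
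Hamiltonian with respect to a Poisson structure of rank four, whatever the
Hamiltonian. We also find obstructions that need no tuning of the parameters:
on every sufficiently small sphere, the system has no Hamiltonization that has
the energy as Hamiltonian and a Casimir without critical points. Both results
are derived from the linear differential equation that defines the Routh
integrals and from the associated effective potential.
\end{abstract}
}

\section{Introduction}

\subsection{Motivations.}
The equations of a rigid body that rolls without sliding are not Hamiltonian,
but some of them become so after a symmetry reduction and a change of time. The
best known example is the Chaplygin ball, whose five-dimensional reduced system
is Hamiltonian, in a new time, with respect to a Poisson structure of rank
four \cite{BM2001}. The {\it Hamiltonization problem} asks which systems have
this property, and what can prevent it.

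A natural test is provided by the axially symmetric problems, whose
integrability goes back to Routh, Chaplygin and Woronetz
\cite{routh,chaplygin,woronetz}: a ball on a surface of revolution, and a solid
of revolution on a plane or on a sphere. If all their symmetries are factored
out, they reduce to four dimensions and are Hamiltonian with respect to a
Poisson structure of rank two, whose Casimirs are two first integrals of Routh
type \cite{BM2002,BMK2002,ramos,FGS2005,balseiro,GM2018}. Dalla Via, Fass\`o
and Sansonetto \cite{DFS} extended this result to the ball on a rotating
surface.

The question is harder if the rotation about the figure axis is not factored
out. The phase space has then dimension five, as for the Chaplygin ball, and
the generic motions take place on two-dimensional tori. Poisson structures at
this level are studied in \cite{tsiganov}. Near a regular torus an invariant
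volume is enough for a Hamiltonization \cite{BBM2011}. An obstruction must
therefore come from the singular fibers of the first integrals, or from the
global structure of the fibration.

Cushman and Duistermaat \cite{CD2001} found a candidate. In a Hamiltonian
system with two degrees of freedom all focus-focus points contribute to the
monodromy with the same sign \cite{matveev,zung}, while in a general integrable
system both signs are possible. They argued that the two upright positions of a
prolate ellipsoid of revolution rolling on a plane have opposite signs, so that
this system cannot be made Hamiltonian.

Bolsinov, Kilin and Kazakov \cite{BKK2015} reexamined the example. They found
that the monodromy of the rolling ellipsoid is the same as that of the sliding
one, which is Hamiltonian, and concluded that it gives no obstruction. This
left unanswered the general question in the title of their article, namely
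whether monodromy can obstruct the Hamiltonization of a rolling body. To our
knowledge no example has been found since. (Topological obstructions of another
kind are known for the Suslov problem, whose invariant manifolds need not be
tori \cite{FJ2006}.)

Our aim is to show that the answer is affirmative. The ellipsoid of
\cite{CD2001} is itself an example, provided that the plane is replaced by a
sphere of suitable radius.

\subsection{Content and organization of the paper.}
In Section 2 we introduce the system and specify what we mean by a
Hamiltonization. The equations of motion are derived in the Appendix.

In Section 3 we follow the method of \cite{DFS}, which builds on
\cite{routh,chaplygin,FGS2005}. The Routh integrals are obtained from a linear
differential equation in a variable that is smooth at the vertices. On their
level sets the motion is that of a Lagrangian system with one degree of
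freedom, and the relative equilibria are the critical points of an effective
potential. The results of this section are essentially known
\cite{woronetz,BM2002}, and we prove them in the form that we need. In
\cite{DFS} the surface has one vertex and the method leads to a
Hamiltonization. Our solid has two vertices, and we use the linear equation to
compare them.

In Section 4 we show that, for an infinite sequence of `exceptional' radii of
the sphere, the solution of this equation which is regular at one vertex is
regular at the other one too, with the opposite spin about the normal
(Proposition \ref{p:radii}). The system has then a family of doubly pinched
tori with trivial monodromy (Proposition \ref{p:pinched}). Our main result is
that it has no Hamiltonization of rank four near them (Theorem \ref{t:mono}).
No symmetry is required of the Poisson structure, the Hamiltonian is arbitrary,
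and the change of time may depend on the velocities. If the Hamiltonian is the
energy, the assumption on the rank can be dropped.

The exceptional radii are isolated. In Section 5 we find two further
obstructions, which come from the relative equilibria near the rest position
and together cover {\it all} sufficiently small radii (Theorem \ref{t:small}).
They exclude the Hamiltonizations that have the energy as Hamiltonian and a
Casimir without critical points.

In Section 6 we compute the exceptional radii in closed form for a round ball.
The Conclusions list what our results do not decide.

\section{The system and its reduction}

\subsection{The system.}
We consider a rigid body of mass $m$ whose boundary is a smooth surface of
revolution with positive curvature. The figure axis, with unit vector $e_3$,
contains the center of mass $G$, and the plane through $G$ orthogonal to $e_3$
is a plane of symmetry of the boundary. The central moments of inertia are
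$I_3$ about $e_3$ and $I_1$ about all the axes orthogonal to it, and we put
$\lambda=I_3/I_1$. The body rolls without sliding on the outside of a fixed
sphere of center $O$ and radius $R$, and does not detach from it.

All vectors are referred to a frame attached to the body. Let $\gamma\in S^2$
be the outward normal to the sphere at the contact point and $\ell$ the vector
from the contact point to $G$. We write
$$
  c=\cos\theta=\gamma\cdot e_3\,,\qquad s=\sin\theta\,,\qquad
  \theta\in[0,\pi]\,.
$$
A prime denotes the derivative with respect to $\theta$ and a subscript $c$
that with respect to $c$. Away from the {\it poles} $\gamma=\pm e_3$ we use the
positive orthonormal frame $(e_1,e_2,e_3)$ in which $\gamma=se_1+ce_3$, and we
denote by $-\psi$ the azimuth of $e_1$ in the body.

The support function $h=\ell\cdot\gamma$ is an even smooth function of
$c\in[-1,1]$. The principal radii of curvature at the contact point are
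$$
  \rho_2=h-ch_c>0\,,\qquad \rho_1=\rho_2+s^2h_{cc}>0\,,
$$
and $\ell=\xi e_1+\zeta e_3$ with
\begin{equation}\label{geom}
  \xi=s\rho_2\,,\qquad \zeta=ch+s^2h_c\,,\qquad
  \xi'=c\rho_1\,,\qquad \zeta'=-s\rho_1\,.
\end{equation}

The only active force is applied at $G$ and is directed towards $O$. Its
potential energy is $U=\cU(|OG|)$, where $\cU$ is a smooth function on
$(0,+\infty)$ with positive derivative. Since $OG=R\gamma+\ell$ and
$|\ell|^2=h^2+s^2h_c^2$, the function $U$ is even and smooth in $c$, and
\begin{equation}\label{Uc}
  U_c=\frac{d\cU}{d|OG|}\,\frac{(R+\rho_1)\,h_c}{|OG|}\,.
\end{equation}

\begin{definition}
We say that the solid is {\rm prolate} if $I_3<I_1$ and the smooth function
$h_c/c$ is positive on $[-1,1]$.
\end{definition}

A homogeneous ellipsoid with semiaxes $a,a,b$ and $b>a$ is prolate, because it
has $h^2=a^2+(b^2-a^2)c^2$, $I_1=\frac m5(a^2+b^2)$ and $I_3=\frac{2m}5a^2$.
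Except in Section 6, the solid is assumed to be prolate. By \eqref{Uc},
$U_c/c>0$. Hence $U$ has its minimum $\Umin$ on the equator $c=0$ and its
maximum $\Umax$ at the two poles, and these extrema are nondegenerate.

\subsection{The reduced system.}
The system is invariant under the rotations about $O$. The reduced phase space
is
$$
  M_5=S^2\times\bR^3\ni(\gamma,\omega)\,,
$$
where $\omega$ is the angular velocity of the body. We denote by $X$ the
reduced vector field. Away from the poles we write $\omega=pe_1+qe_2+re_3$. The
constraint is linear, so the energy
\begin{equation}\label{E}
  E=\tfrac12\big(I_1+m|\ell|^2\big)q^2+T+U\,,\qquad
  T=\tfrac12\big(I_1p^2+I_3r^2+mv^2\big)\,,\qquad v=\xi r-\zeta p\,,
\end{equation}
is conserved. We put
$$
  \kappa=\frac1R\,,\qquad \eps_i=1+\kappa\rho_i\quad(i=1,2)\,,\qquad
  \Delta=\frac1m+\frac{\xi^2}{I_3}+\frac{\zeta^2}{I_1}\,.
$$

\begin{proposition}\label{p:eq}
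Away from the poles, the integral curves of $X$ satisfy
\begin{gather}
  \dot\theta=-\frac q{\eps_1}\,,\qquad
  \dot\psi=\frac{r-p\cot\theta}{\eps_2}\,, \label{kin}\\
  I_3\dot r=\dot\theta\,\xi f\,,\qquad
  I_1\dot p=\dot\theta\,\Big[-\zeta f+\eps_1\big((I_3-I_1)r+I_1\dot\psi\big)\Big]\,,
  \label{dyn}
\end{gather}
where
\begin{equation}\label{f}
  f=\frac1\Delta\Big[\eps_1(\lambda\zeta r+\xi p)-\rho_1(cr+sp)\Big]\,.
\end{equation}
\end{proposition}

The proof is in the Appendix. The equation for $q$ will be recovered from the
conservation of energy.

The vector field $X$ is reversible under $\omega\mapsto-\omega$. It is
invariant under the $\SO(2)$-action of the rotations about $e_3$, which
translates $\psi$. Since the mirror image of a motion is a motion, it is also
invariant under the reflection
\begin{equation}\label{S}
  \cS:\ (\theta,\psi,p,q,r)\mapsto(\pi-\theta,\psi,-p,-q,r)\,.
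\end{equation}
The fixed points of the $\SO(2)$-action form two lines,
$$
  x_\pm(w)=(\pm e_3,\,we_3)\,,\qquad w\in\bR\,,
$$
which we call the {\it threads}. In these states the body stands on a vertex
and spins about its axis.

\subsection{Hamiltonizations.}
We adopt a broad definition, which makes the nonexistence results stronger.

\begin{definition}
A {\rm Hamiltonization} of $X$ in an open subset of $M_5$ consists of a smooth
Poisson tensor $\Pi$ and of two smooth functions $H$ and $N>0$, defined in that
subset, such that
$$
  X=N\,\Pi(dH,\cdot)\,.
$$
\end{definition}

Four is the largest rank that $\Pi$ can have. It is the rank for the Chaplygin
ball and for the sliding solid, and in both cases $H$ is the energy and $\Pi$
has a Casimir without critical points. On representations of lower rank see
\cite{BBM2016}.

\section{First integrals and equilibria}

\subsection{The Routh integrals.}
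The functions $r=\omega\cdot e_3$ and $B=sp=\omega\cdot\gamma-cr$ are smooth on
the whole of $M_5$. In terms of them,
$$
  f=\frac1\Delta\Big[(\eps_1\lambda\zeta-c\rho_1)r+(\eps_1\rho_2-\rho_1)B\Big]\,.
$$
Consider the linear system
\begin{equation}\label{ode}
  I_1B_c=\zeta f+\eps_1\Big(I_1-I_3-\frac{I_1}{\eps_2}\Big)r
         +\frac{I_1\kappa\,c\,h_{cc}}{\eps_2}\,B\,,\qquad
  I_3r_c=-\rho_2f\,.
\end{equation}
Its coefficients are smooth on the closed interval $[-1,1]$ and depend
analytically on $\kappa\ge0$. If $(B(c),r(c))$ is a solution, then so is
$(-B(-c),r(-c))$. Let $\Phi(c)$ be the fundamental matrix of \eqref{ode} such
that $\Phi(0)$ is the identity.

\begin{proposition}\label{p:J}
The two components of the smooth map
$$
  J=\begin{pmatrix}J_1\\J_2\end{pmatrix}
   =\Phi(c)^{-1}\begin{pmatrix}B\\r\end{pmatrix}:\ M_5\to\bR^2
$$
are first integrals of $X$. Moreover, $J\circ\cS=(-J_1,J_2)$.
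\end{proposition}

\begin{proof}
We have $\dot c=-s\dot\theta$, $\dot B=s\dot p+cp\dot\theta$ and
$1-\eps_1/\eps_2=-\kappa s^2h_{cc}/\eps_2$. Hence \eqref{kin} and \eqref{dyn}
say that $I_1\dot B$ and $I_3\dot r$ equal $\dot c$ times the right hand sides
of \eqref{ode}. Thus $\dot J=0$ away from the poles, and by continuity
everywhere. The last statement follows from the symmetry of \eqref{ode}.
\end{proof}

In other words, $J_1$ and $J_2$ are the values of $p$ and $r$ transported to
the equator by \eqref{ode}.

\subsection{The effective potential.}
For $j\in\bR^2$, we denote by $V_j(\theta)$ the function $U+T$ evaluated along
the solution $(B,r)=\Phi(c)j$. We also put $\mu=\eps_1^2(I_1+m|\ell|^2)$. Away
from the poles, $(\theta,\dot\theta,\psi,J_1,J_2)$ are coordinates on $M_5$.

\begin{proposition}\label{p:V}
\ \bList
\item[i.] On the level set $J=j$, away from the poles, $\theta$ evolves
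according to the Lagrangian $\frac12\mu\dot\theta^2-V_j(\theta)$.
\item[ii.] $V_j'=U'+T'$, where
\begin{equation}\label{Tprime}
  T'=\eps_1\Big[\big(m\xi^2-m\zeta^2+I_3-I_1\big)pr+m\xi\zeta(r^2-p^2)
      +\dot\psi\,(I_1p-m\zeta v)\Big]\,.
\end{equation}
\item[iii.] $X$ preserves a smooth volume form on $M_5$.
\eList
\end{proposition}

\begin{proof}
(i.) By \eqref{E} and \eqref{kin}, $E=\frac12\mu\dot\theta^2+V_J(\theta)$. The
conservation of $E$ and $J$ gives the Lagrange equation at the points where
$\dot\theta\ne0$, and these are dense.

(ii.) Along a solution of \eqref{ode}, $r'$ and $p'$ are given by \eqref{dyn}
with the factor $\dot\theta$ removed. Together with \eqref{geom} and \eqref{f}
this gives $v'=-f/m+\eps_1\big(\zeta(r-\dot\psi)+\xi p\big)$. In
$T'=I_1pp'+I_3rr'+mvv'$ the terms containing $f$ cancel, and the others give
\eqref{Tprime}.

(iii.) By (i.), and since $\dot\psi$ does not depend on $\psi$, the form
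$\mu\,d\theta\wedge d\dot\theta\wedge d\psi\wedge dJ_1\wedge dJ_2$ is
invariant. Up to the sign it equals $\mu/(\eps_1\det\Phi)$ times the standard
volume $s\,d\theta\wedge d\psi\wedge dp\wedge dq\wedge dr$ of $S^2\times\bR^3$.
\end{proof}

\subsection{The equilibria.}
The critical points of $V_j$ give the relative equilibria of the
$\SO(2)$-action. They are periodic orbits of $X$ if $\dot\psi\neq0$, and
equilibria otherwise.

\begin{proposition}\label{p:equil}
The equilibria of $X$ are the points of the two threads and the {\rm equatorial
spins} $c=0$, $\omega=p\gamma$, $p\in\bR$.
\end{proposition}

\begin{proof}
At an equilibrium $\dot\gamma=0$, so that $\omega=t\gamma$ for some $t\in\bR$.
Over the poles these states form the threads. By symmetry $X$ is tangent to the
threads, and since it preserves $E$ it vanishes on them. Away from the poles,
substituting $p=ts$, $r=tc$ and $\dot\psi=0$ in \eqref{Tprime} gives
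$$
  V_j'=-s\Big[U_c+\eps_1t^2\big((I_1-I_3)c+mhh_c\big)\Big]\,.
$$
For a prolate solid this vanishes if and only if $c=0$.
\end{proof}

\section{Non-Hamiltonian monodromy}

\subsection{The exceptional radii.}
The function $B$ vanishes over the poles. Therefore, the motions that reach the
pole $e_3$, or tend to it, follow a multiple of the solution $(B^*,r^*)$ of
\eqref{ode} defined by
$$
  B^*(1)=0\,,\qquad r^*(1)=1\,.
$$

\begin{definition}
The radius $R$ is {\rm exceptional} if $B^*(0)=0$.
\end{definition}

If $R$ is exceptional, the symmetry of \eqref{ode} implies that $B^*$ is odd
and $r^*$ is even. Hence $B^*(-1)=0$ and $r^*(-1)=1$. The integrals $E$ and $J$
take then the same values at $x_+(w)$ and at $x_-(w)$, although the spins
$\omega\cdot\gamma$ of these two states are opposite.

\begin{proposition}\label{p:radii}
The exceptional radii of a prolate solid form an infinite sequence that
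decreases to zero.
\end{proposition}

\begin{proof}
Let $p^*=B^*/s$, which is continuous for $\theta\in[0,\frac\pi2]$ and vanishes
at $\theta=0$. The vector $(r^*,p^*)$ never vanishes. Let
$\vartheta(\theta,\kappa)$ be its polar angle, chosen continuous and with
$\vartheta(0,\kappa)=0$. The radius is exceptional if and only if
$\vartheta(\frac\pi2,\kappa)\in\pi\mathbb Z$. We show that
$\vartheta(\frac\pi2,\kappa)\to-\infty$ as $\kappa\to+\infty$.

For large $\kappa$ we have $\eps_1\rho_2>\rho_1$ for all $c$. At a zero of
$r^*$,
$$
  \vartheta'=-\frac{(r^*)'}{p^*}
            =-\frac{s\,\xi\,(\eps_1\rho_2-\rho_1)}{I_3\Delta}<0\,.
$$
Thus $\vartheta$ cannot reach the value $\frac\pi2$ from below, and in
particular $\vartheta(\frac\pi4,\kappa)<\frac\pi2$.

On the interval $[\frac\pi4,\frac\pi2]$, the coefficients of the linear form
$\eps_1\dot\psi$ stay bounded as $\kappa\to+\infty$. Hence \eqref{dyn} and
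\eqref{f} give, uniformly on this interval,
$$
  \vartheta'=-\kappa\rho_1\bigg[(1-\lambda)\cos^2\vartheta+
   \frac{(\lambda\zeta\cos\vartheta+\xi\sin\vartheta)^2}{I_3\Delta}\bigg]+O(1)\,.
$$
Since $\lambda<1$ and $\xi>0$, the bracket has a positive lower bound which is
independent of $\kappa$. This proves the claim.

By continuity, there are arbitrarily small exceptional radii. Moreover,
$B^*(0)$ is an analytic function of $\kappa\in[0,+\infty)$. It is not
identically zero, because otherwise $\vartheta(\frac\pi2,\kappa)$ would be
constant. So it has finitely many zeroes in each bounded interval.
\end{proof}

\subsection{The doubly pinched tori.}
In the rest of this section $R$ is exceptional. Since $B^*(\pm1)=0$, the
function $B^*/s^2$ is smooth on $[-1,1]$. Hence
$$
  Y(\gamma)=p^*e_1+r^*e_3=\frac{B^*}{s^2}\,(\gamma-ce_3)+r^*e_3
$$
defines a smooth map $Y:S^2\to\bR^3\setminus\{0\}$. Let $T^*$ be the value of
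$T$ at $\omega=Y(\gamma)$, which is an even smooth function of $c$, and put
$W_w=U+w^2T^*$.

The function $W_w(1)-W_w(c)$ vanishes at $c=\pm1$, so it is $s^2$ times a
smooth function. The latter is positive on $[-1,1]$ for $w=0$, because
$U_c/c>0$, and therefore also for $|w|<w_0$ with some $w_0>0$. For these $w$,
the equality
$$
  \tfrac12\big(I_1+m|\ell|^2\big)\,s^2k^2=W_w(1)-W_w(c)
$$
defines a smooth function $k(c,w)>0$, which is even in $w$. We obtain two
families of smooth spheres
\begin{equation}\label{Sigma}
  \Sigma^\pm_w=\big\{(\gamma,\omega)\in M_5\,:\
     \omega=wY(\gamma)\mp k(c,w)\,e_3\times\gamma\big\}\,,
\end{equation}
which are sections of the bundle $M_5\to S^2$.

Recall how the monodromy of an $\SO(2)$-invariant system is computed. On a
regular torus, after one period of the $\SO(2)$-reduced motion, the flow acts
as the rotation by an angle $\Theta\in\bR/2\pi\mathbb Z$. If $\Theta$ varies by
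$2\pi n$ along a loop of regular values of $(E,J)$, then the monodromy of the
loop is $\big(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\big)$ in a suitable
basis.

\begin{proposition}\label{p:pinched}
Assume that $R$ is exceptional and $|w|<w_0$.
\bList
\item[i.] The fiber of $(E,J)$ through $x_+(w)$ is the doubly pinched torus
$\Sigma_w^+\cup\Sigma_w^-$, whose two spheres meet at $x_+(w)$ and $x_-(w)$.
Both spheres are invariant, and on them $\dot\theta=\pm ks/\eps_1$.
\item[ii.] If $w\ne0$, the equilibria $x_\pm(w)$ are of focus-focus type.
\item[iii.] The common image of the two threads under $(E,J)$ is a curve. Near
its point $(E,J)(x_+(w))$, all fibers over points not on the curve are regular
tori. The monodromy of a small loop around the curve is the identity.
\eList
\end{proposition}

\begin{proof}
(i.) On the fiber $(B,r)=w(B^*,r^*)$, and the energy determines $q=\mp ks$ away
from the poles and forces $\omega=we_3$ over them. The two spheres, with the
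equilibria removed, are the connected components of an invariant set. The
expression of $\dot\theta$ follows from \eqref{kin}.

(ii.) On both spheres, as $c\to1$, $\dot\psi$ tends to
$$
  \nu=\frac w{2\eps_1}\big(2+B^*_c(1)\big)
     =\frac w{2\eps_1}\bigg[1+\eps_1(1-\lambda)
        +\frac{\zeta(\eps_1\lambda\zeta-\rho_1)}{I_1\Delta}\bigg]\,,
$$
where all functions are evaluated at $c=1$, so that $\eps_1=\eps_2$. The bracket
is positive, because there $\zeta\rho_1\le\zeta^2<I_1\Delta$. The linearization
of $X$ at $x_+(w)$ has thus the four eigenvalues $\pm k/\eps_1\pm i\nu$ on the
tangent planes of the two spheres. The reflection $\cS$ gives the statement for
$x_-(w)$.

(iii.) On any fiber, $\dot c^2=F(c)$ with $F=2s^2(E-V_J)/\mu$. This function is
smooth on $[-1,1]$ and depends smoothly on $(E,J)$. Moreover $F(\pm1)\le0$, with
equality if and only if $B(\pm1)=0$, that is, $J_1=0$.

On the curve, $F=s^4k^2/\eps_1^2$. For nearby values of $(E,J)$, therefore, $F$
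is strictly convex near $c=\pm1$ and positive elsewhere. So the set $\{F>0\}$ is
an interval. Its endpoints are simple zeroes of $F$ unless $F$ and $F_c$ both
vanish at $1$ or at $-1$, and this happens only on the curve. Consequently,
each nearby fiber which is not over the curve is a circle bundle over one
periodic orbit of the $\SO(2)$-reduced system, hence a torus.

These tori are regular. Away from the poles, the rank of $(E,J)$ drops only
where $\dot\theta=V_J'=0$, which would give a multiple zero of $F$. Over the
poles $dc=0$, and $dE$, $dB$, $dr$ are independent outside the threads.

Finally, $\cS$ commutes with the flow and with the $\SO(2)$-action, so that
$\Theta(E,-J_1,J_2)=\Theta(E,J_1,J_2)$. The curve lies in the plane $J_1=0$ and
is parametrized by $J_2=wr^*(0)$. A small circle in a plane
$J_2=\mathrm{const}$, centered on the curve, is mapped to itself by
$J_1\mapsto-J_1$ with the orientation reversed. Hence $n=-n$.
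\end{proof}

\subsection{The obstruction.}
In an integrable Hamiltonian system with two degrees of freedom, a doubly
pinched torus of focus-focus type has $n=\pm2$ \cite{matveev,zung}.
Proposition \ref{p:pinched} thus describes the situation envisaged in
\cite{CD2001}. We cannot simply invoke this fact, however, because we do not
assume that a Hamiltonization is compatible with $E$, $J$ or the symmetry.
We argue directly instead, using the standard fact that the normal bundle of a
Lagrangian submanifold is its cotangent bundle.

\begin{theorem}\label{t:mono}
Assume that the solid is prolate and that $R$ is exceptional. Then in no
neighbourhood of the sphere $\Sigma_0^+$ does $X$ have a Hamiltonization
$(\Pi,H,N)$ that satisfies either of the following conditions:
\bList
\item[i.] $\Pi$ has rank four at $x_+(0)$ and at $x_-(0)$.
\item[ii.] $H=E$.
\eList
\end{theorem}

\begin{proof}
Suppose that there is one. Write $\Sigma=\Sigma^+_0$ and $x_\pm=x_\pm(0)$. The
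flow of $X/N$ preserves $\Pi$ and has the same orbits as that of $X$.

{\it Step 1: the rank.} On $\Sigma_0^\pm$ we have $\dot\psi=0$ and
$\dot\theta=\pm ks/\eps_1$. Hence the linearization $DX(x_+)$ acts on the
tangent planes of these two spheres as the multiplication by $\pm k/\eps_1$.
By \eqref{Sigma} the two planes span the hyperplane $\ker dr$, while $DX(x_+)$
vanishes on the direction of the thread. The same holds at $x_-$, with the signs
exchanged. Therefore
\begin{equation}\label{image}
  \operatorname{im}DX(x_\pm)=\ker dr(x_\pm)\,.
\end{equation}
If $H=E$, then $dH(x_\pm)=0$ and the image of $DX(x_\pm)$ is contained in that
of $\Pi(x_\pm)$. So ii. implies i., and we may assume i.

In dimension five, having rank four is an open condition. It is also invariant
under the flow, and every orbit in $\Sigma$ tends to $x_+$ or to $x_-$. Thus
$\Pi$ has rank four in a neighbourhood of $\Sigma$. There its symplectic leaves
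form a foliation $\cF$ of codimension one, to which $X$ is tangent.

{\it Step 2: the leaves separate the spheres.} For small $|w|$, the spheres
$\Sigma_w^+$ fill an invariant three-dimensional submanifold $\cW$, with
coordinates $(\gamma,w)$. We claim that
\begin{equation}\label{claim}
  T_x\cF\cap T_x\cW=T_x\Sigma\qquad\forall x\in\Sigma\,.
\end{equation}
Let $u$ be a submersion, defined near $x_+$, whose level sets are the plaques of
$\cF$. Differentiating $du(X)=0$ at $x_+$ shows that $du$ vanishes on the image
of $DX(x_+)$. By \eqref{image}, the derivative of $w\mapsto u(x_+(w))$ at $w=0$
is not zero. For small $\theta$ and $|w|$, the backward orbit of the point
$(\gamma,w)$ of $\cW$ remains in the domain of $u$ and tends to $x_+(w)$. Hence
$u(\gamma,w)=u(x_+(w))$, which proves \eqref{claim} near $x_+$. The same
argument with forward orbits proves it near $x_-$. The flow preserves $\cF$,
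$\cW$ and $\Sigma$, and so \eqref{claim} holds at all points of $\Sigma$.

{\it Step 3: the normal bundle is not trivial.} By \eqref{claim}, $\Sigma$ lies
in a leaf. The restriction to $\Sigma$ of the symplectic form of this leaf is
invariant under the flow of $X/N$. In $\Sigma$, the point $x_+$ is a hyperbolic
source which attracts all the points except $x_-$ in backward time, and so the
tangent vectors at these points are contracted to zero. Hence the restriction
vanishes, and $\Sigma$ is Lagrangian. It follows that the plane bundle
$$
  \mathcal N=T\cF|_\Sigma\,/\,T\Sigma
$$
is isomorphic to $T^*S^2$, which is not trivial.

{\it Step 4: the normal bundle is trivial.} By \eqref{claim}, $\cF$ is
transversal to $\cW$ along $\Sigma$, and $\mathcal N$ is isomorphic to
$TM_5|_\Sigma\,/\,T\cW|_\Sigma$. Now $\Sigma$ is a section of
$S^2\times\bR^3\to S^2$. Since $k$ is even in $w$, the derivative of the section
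\eqref{Sigma} with respect to $w$ at $w=0$ is $Y$. Thus the fiber of
$\mathcal N$ over $\gamma$ is $\bR^3/\bR Y(\gamma)$. In other words,
$\mathcal N$ is the pull-back of $TS^2$ under the map
$\hat Y=Y/|Y|:S^2\to S^2$.

Let $S$ be the reflection of $\bR^3$ in the plane orthogonal to $e_3$. Since
$B^*$ is odd and $r^*$ is even, $\hat Y\circ S=(-S)\circ\hat Y$. The map $S$ has
degree $-1$ and the rotation $-S$ has degree $1$. Hence $\hat Y$ has degree zero
and is homotopic to a constant. So $\mathcal N$ is trivial, in contradiction
with Step 3.
\end{proof}

\noindent
{\it Remarks:} (i) The sphere $\Sigma_0^+$ consists of the planar motions in
which the solid falls from one vertex and rises onto the other one. Any
neighbourhood of it contains the spheres $\Sigma_w^+$ with small $w\neq0$, and
it is their presence that prevents the Hamiltonization.

(ii) The symmetry argument at the end of the proof of Proposition
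\ref{p:pinched} applies to any loop that is reversed by $J_1\mapsto-J_1$,
whatever the radius. By itself it is not an obstruction, because the symplectic
leaves need not be the level sets of $J_2$. On the dependence of the monodromy
on the choice of the loop see \cite{BKK2015}. At an exceptional radius the two
threads have the same image, and Step 2 shows that no choice of the leaves can
help.

\section{Small spheres}

\subsection{The effective potential near the equator.}
We now let $R\to0$, keeping the solid and the function $\cU$ fixed. Put
$$
  a=h(0)\,,\qquad \bar\rho=\rho_1(0)\,,\qquad A=I_3+ma^2\,,\qquad
  n_0=\sqrt{(1-\lambda)\frac{ma^2}A}\,,\qquad n_1=\frac{A\,n_0}{ma^2}\,.
$$
We use the small parameter $\eta=R/\bar\rho$, a rescaled latitude $y$, and polar
coordinates $(\sigma,\varphi)$ for the Routh integrals:
$$
  \theta=\frac\pi2+\frac{\eta\,y}{n_0}\,,\qquad
  J_1=n_1\sigma\sin\varphi\,,\qquad J_2=\sigma\cos\varphi\,.
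$$
Below, $y$ varies in a bounded interval, and $O(\eta^i)$ stands for $\eta^i$
times a function that is smooth up to $\eta=0$. By \eqref{Uc}, $U$ is smooth in
$R$ up to $R=0$, the difference $\Umax-\Umin$ has a positive limit, and
\begin{equation}\label{Uexp}
  U-\Umin=O(\eta^2)\,,\qquad U'=\eta\big[u_0y+O(\eta)\big]
\end{equation}
with a constant $u_0>0$. Let $d=1$ if $A\ne I_1$ and $d=0$ if $A=I_1$.

\begin{proposition}\label{p:exp}
Along the solution $\Phi(c)J$ of \eqref{ode},
\begin{gather}
  r=\sigma\big[\cos(y-\varphi)+O(\eta)\big]\,,\qquad
  p=-n_1\sigma\big[\sin(y-\varphi)+O(\eta)\big]\,, \label{rp}\\
  T=\sigma^2\big[Q(y-\varphi)+O(\eta)\big]\,,\qquad
  T'=-\sigma^2\eta^{-d}\big[g(y,\varphi)+O(\eta)\big]\,. \label{Texp}
\end{gather}
Here $Q(z)=\frac12(A\cos^2z+I_1n_1^2\sin^2z)>0$ and
$$
  g(y,\varphi)=\alpha\sin2(y-\varphi)+\beta\,y\cos2(y-\varphi)\,,
$$
where $\alpha=\frac12(A-I_1)n_1$, $\beta=0$ if $A\neq I_1$, and
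$\alpha=\bar\rho I_1/(2a)$, $\beta=ma\bar\rho/n_0$ if $A=I_1$.
\end{proposition}

\begin{proof}
We have $\eta\eps_1=1+O(\eta)$, $\eta\eps_2=a/\bar\rho+O(\eta)$,
$\cot\theta=O(\eta)$ and
$$
  \xi=a+O(\eta^2)\,,\qquad
  \zeta=-\frac{\bar\rho\,\eta\,y}{n_0}+O(\eta^3)\,,\qquad
  \Delta=\frac A{mI_3}+O(\eta^2)\,.
$$
Up to linear terms with coefficients $O(\eta)$, equations \eqref{dyn} and
\eqref{f} become
$$
  n_0\frac{dr}{dy}=\frac{ma^2}A\,p\,,\qquad n_0\frac{dp}{dy}=-(1-\lambda)r\,.
$$
Since $(p,r)=(J_1,J_2)$ at $y=0$, this gives \eqref{rp}, and then the expression
of $T$.

If $A\ne I_1$, the leading term of \eqref{Tprime} is $(A-I_1)pr/\eta$. If
$A=I_1$, then $n_1=1$ and the coefficient $m\xi^2-m\zeta^2+I_3-I_1$ is
$O(\eta^2)$. The other two terms of \eqref{Tprime} give
$$
  T'=-\frac{ma\bar\rho}{n_0}\,y\,(r^2-p^2)+\frac{\bar\rho I_1}a\,pr
     +\sigma^2O(\eta)\,.
$$
In both cases it remains to substitute \eqref{rp}.
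\end{proof}

\subsection{The obstructions.}
A Casimir without critical points can be dependent on the Hamiltonian only at
the equilibria. We show that no first integral has this property.

\begin{theorem}\label{t:small}
For any prolate solid and any $\cU$ there is $R_*>0$ such that the following
holds for all $R<R_*$.
\bList
\item[i.] For each smooth first integral $\cC$ of $X$ defined in the set
$\{E<\Umax\}$, there is a point at which $X\neq0$ and $d\cC$ is a multiple of
$dE$.
\item[ii.] In $\{E<\Umax\}$, and hence in $M_5$, $X$ has no Hamiltonization with
$H=E$ whose Poisson tensor, of whatever rank, has a Casimir without critical
points.
\eList
\end{theorem}

\begin{proof}
A Casimir $\cC$ is a first integral. If $d\cC\neq0$, then at the point given by
i. the differential $dE$ is a multiple of $d\cC$, and $X=N\Pi(dE,\cdot)=0$.
So ii. follows from i. We prove i. by distinguishing two cases.

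\smallskip
{\it Case 1: $A<I_1$.} Fix $p_0>0$ such that
$E_0:=\Umin+\frac12I_1p_0^2<\Umax$ for all small $R$. The level set $E=E_0$ is
compact and $dE\neq0$ on it. By Proposition \ref{p:equil}, the only equilibria
that it contains are the equatorial spins with $p=\pm p_0$. For them $y=0$,
$\varphi=\pm\frac\pi2$ and $\sigma=p_0/n_1$. By \eqref{Uexp} and \eqref{Texp},
$$
  V_J''\Big(\frac\pi2\Big)
  =\frac1{\eta^2}\Big[(A-I_1)\frac{ma^2}A\,p_0^2+O(\eta)\Big]\,,
$$
which is negative for small $R$. Each of these equilibria has then a positive
eigenvalue, and is the limit for $t\to-\infty$ of a nonconstant orbit.

Let $x$ be a point at which the restriction of $\cC$ to the level set attains
its maximum. If $x$ is an equilibrium, we replace it by a point of such an
orbit, at which $E$ and $\cC$ take the same values. Then $X(x)\neq0$, and
$d\cC(x)$ is a multiple of $dE(x)$ by the Lagrange multiplier rule.

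\smallskip
{\it Case 2: $A\ge I_1$.} Now $\alpha>0$ and $\beta\ge0$. We construct, inside
one energy level, an arc of unstable periodic orbits whose two ends are joined
by a heteroclinic orbit.

{\it The arc.} Let $\delta>0$ be a second small parameter. Put
$\sigma^2=\tau\eta^{1+d}/\delta$ and $E_0=\Umin+\eta^{1+d}/\delta$. By
\eqref{Uexp} and \eqref{Texp},
\begin{equation}\label{scaled}
\begin{aligned}
  \frac\delta\eta\,V_J'&=\delta u_0y-\tau g(y,\varphi)+O(\eta)\,,\\
  \frac\delta{\eta^{1+d}}\,(V_J-E_0)&=\tau Q(y-\varphi)-1
     +\delta\,O(\eta^{1-d})+O(\eta)\,,
\end{aligned}
\end{equation}
and the right hand sides are smooth in $(y,\tau,\varphi,\delta,\eta)$ up to
$\delta=\eta=0$. Write
$$
  g=\sqrt{\alpha^2+\beta^2y^2}\;\sin2\big(\Psi(y)-\varphi\big)\,,\qquad
  \Psi(y)=y+\frac12\arctan\frac{\beta y}\alpha\,.
$$
The function $\Psi$ is an odd increasing diffeomorphism of $\bR$, with
$|\Psi(y)-y|<\frac\pi4$.

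For $\delta=\eta=0$, both right hand sides of \eqref{scaled} vanish on the curve
$y=\Psi^{-1}(\varphi)$, $\tau=1/Q(y-\varphi)$, $\varphi\in[-\pi,\pi]$. On this
curve $g=0$ and $\partial_yg>0$, so that their Jacobian with respect to
$(y,\tau)$ is nonsingular. By the implicit function theorem the curve persists,
for small $\delta$ and $\eta$, as a curve $(y(\varphi),\tau(\varphi))$ on which
$$
  V_J=E_0\,,\qquad V_J'=0\,,\qquad V_J''<0\,.
$$
On it $\cos(y-\varphi)>\frac12$, and hence $\dot\psi\neq0$ by \eqref{kin} and
\eqref{rp}. We have thus obtained a smooth family $\Gamma_\varphi$,
$\varphi\in[-\pi,\pi]$, of periodic orbits of energy $E_0$. The reflection $\cS$
changes $(y,\varphi)$ into $(-y,-\varphi)$. By local uniqueness, $y(\varphi)$ is
odd and $\tau(\varphi)$ is even. In particular, $\Gamma_\pi$ and $\Gamma_{-\pi}$
have the same value $j=(0,j_2)$ of $J$, and lie at $y=\pm y_1$ with
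$y_1=y(\pi)$.

{\it The heteroclinic orbit.} The function $V_j$ is even in $y$. In the interval
$|y|\le\frac98\pi$ the function $g(\cdot,\pi)$ has exactly five zeroes, those at
which $\Psi=0,\pm\frac\pi2,\pm\pi$, and they are simple and interior. Hence, for
small $\delta$ and $\eta$, $V_j$ has exactly five critical points in this
interval: three strict maxima, at $0$ and $\pm y_1$, and two minima between
them. Moreover $\int_0^\pi g(y,\pi)\,dy=0$, so that \eqref{scaled} gives
$$
  V_j\big|_{y=\pi}-V_j\big|_{y=0}
  =\frac{\eta^2}{n_0\delta}\Big[\frac{\pi^2}2\,\delta u_0+O(\eta)\Big]\,.
$$
We fix $\delta$, and then take $\eta$ so small that this quantity is positive
and $E_0<\Umax$. The maximum of $V_j$ in the interval is then attained at
$\pm y_1$ and not at $0$, and $V_j<E_0$ for $|y|<y_1$. By Proposition \ref{p:V},
there is an orbit which is asymptotic to $\Gamma_{-\pi}$ in the past and to
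$\Gamma_\pi$ in the future.

{\it Conclusion.} The first integral $\cC$ is constant on each $\Gamma_\varphi$,
and because of the heteroclinic orbit it takes the same value on $\Gamma_{-\pi}$
and on $\Gamma_\pi$. By Rolle's theorem, the derivative of
$\varphi\mapsto\cC(\Gamma_\varphi)$ vanishes at some $\varphi_*$.

Let $x\in\Gamma_{\varphi_*}$. Since $V_J''<0$, the three-dimensional space
$\ker dJ(x)$ is spanned by $X(x)$ and by two eigenvectors of the linearized
period map whose eigenvalues differ from $1$. The differential of any first
integral vanishes on these three vectors. Thus $d\cC(x)$ and $dE(x)$ are linear
combinations of $dJ_1$ and $dJ_2$. Both of them annihilate the direction of the
family $\Gamma_\varphi$, along which $dJ\neq0$ because $\varphi$ is the polar
angle of $J$. Hence they are linearly dependent. Since $\omega\neq0$ we have
$dE(x)\neq0$, and $d\cC(x)$ is a multiple of $dE(x)$.
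\end{proof}

\noindent
{\it Remark:} For the homogeneous ellipsoid, Case 1 is $b^2>6a^2$. The condition
$A<I_1$ says that the normal at a point of the equator is the intermediate axis
of inertia relative to that point.

\section{Example: a round ball}

Equation \eqref{ode} has elementary solutions if the solid is a ball of radius
$a$ with $I_3<I_1$. A central force applied at $G$ has then a constant potential
energy, and we replace it by any even smooth $U(c)$ with $U_c/c>0$, for instance
$U=c^2$. Section 4 uses only this property of $U$ and the inequalities $I_3<I_1$
and $\rho_1\le\zeta$ at $c=1$, so that its results apply.

Here $\rho_1=\rho_2=a$ and $\zeta=ac$. Put $D=ma^2$ and
$$
  \chi=\sqrt{\frac{D(I_1-I_3)}{I_1(I_3+D)}}<1\,,\qquad
  z=\sqrt{I_1(I_1-I_3)(I_3+D)(1-\chi^2c^2)}\;r+i\sqrt D\,(I_1B+I_3cr)\,.
$$
Then \eqref{ode} becomes $z_c=i\,\frac aR\,\chi\,(1-\chi^2c^2)^{-1/2}z$, whence
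$z(c)=z(0)\exp\big(i\,\frac aR\arcsin(\chi c)\big)$. The radius is exceptional if
and only if the solution with $B(1)=0$ has $z(0)$ real, that is,
$$
  \frac aR\,\arcsin\chi=\arctan\sqrt{\frac{DI_3}{(I_1-I_3)(I_1+D)}}+l\pi\,,
  \qquad l=0,1,2,\dots
$$

If $I_1=2I_3$, the largest exceptional radius is $R=a$. This case can be checked
directly on \eqref{ode}: since $\eps_1=\eps_2=2$ and $\lambda=\frac12$, the
constant $(B,r)=(0,1)$ is a solution. Then $Y=e_3$, and the triviality of the
bundle in Step 4 of the proof of Theorem \ref{t:mono} is evident.

\section{Conclusions}

The obstruction proposed by Cushman and Duistermaat occurs in a classical
rolling problem, and it occurs for every prolate solid. The systems in question
are integrable and reversible, they preserve a volume, and their reduction to
dimension four is Hamiltonian. Hence these properties together do not imply the
existence of a Hamiltonization of rank four in dimension five. We mention three
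points that our results leave undecided.

1. Theorem \ref{t:mono} allows any Hamiltonian but concerns only a sequence of
radii. Theorem \ref{t:small} covers an interval of radii but requires the energy
to be the Hamiltonian. We do not know whether, on a small sphere of
non-exceptional radius, a global Hamiltonization with a different Hamiltonian
exists.

2. Our value of $R_*$ is not explicit. Nothing is claimed about the plane, or
about the non-exceptional radii larger than $R_*$.

3. We have used the equatorial symmetry of the solid to produce heteroclinic
orbits. Without it, the two threads generally have different images even if
$B^*(-1)=0$, and a different argument would be needed.

\section{Appendix: The equations of motion}

We prove Proposition \ref{p:eq}. The constraint says that the velocity of $G$ is
$$
  v_G=\omega\times\ell=q\zeta\,e_1+v\,e_2-q\xi\,e_3\,.
$$
On the other hand, differentiating $OG=R\gamma+\ell$ gives
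$v_G=R\dot\gamma+\dot\ell+\omega\times(R\gamma+\ell)$, where the dots denote
derivatives in the frame of the body. Hence
$\dot\gamma+\kappa\dot\ell=\gamma\times\omega$. In that frame
$\dot e_1=-\dot\psi\,e_2$, and by \eqref{geom} this equality reads
$$
  \eps_1\dot\theta\,(ce_1-se_3)-\eps_2\,s\,\dot\psi\,e_2
  =-q\,(ce_1-se_3)-(sr-cp)\,e_2\,.
$$
This is \eqref{kin}.

The frame $(e_1,e_2,e_3)$ rotates in space with angular velocity
$\omega-\dot\psi\,e_3$. Let $F_2$ be the $e_2$-component of the reaction force,
which is applied at the contact point. The active force is parallel to $OG$, so
that it has no $e_2$-component, and it has no torque about $G$. The
$e_2$-component of the balance of momentum, and the $e_3$- and $e_1$-components
of the balance of angular momentum about $G$, are therefore
\begin{align*}
  F_2&=m\Big[\dot v+q\big(\zeta(r-\dot\psi)+\xi p\big)\Big]\,,\\
  I_3\dot r&=-\xi F_2\,,\\
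  I_1\dot p&=\zeta F_2-q\big(I_3r-I_1(r-\dot\psi)\big)\,.
\end{align*}
By \eqref{geom}, $\dot v=\xi\dot r-\zeta\dot p+\dot\theta\rho_1(cr+sp)$.
Eliminating $\dot v$, $\dot r$ and $\dot p$ from the first equation, and using
$q=-\eps_1\dot\theta$, we find
$$
  \Delta\,F_2=-\dot\theta\,\Big[\eps_1(\lambda\zeta r+\xi p)-\rho_1(cr+sp)\Big]\,.
$$
Thus $F_2=-\dot\theta f$, and the other two equations are \eqref{dyn}. \qed

\end{document}
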